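\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Bun}{{\rm Bun}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity of quantum character varieties]{Rigidity of quantum character varieties and the genus two DAHA in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the formal deformations of the $G$-character variety of a closed surface of genus $g\geq 2$, and those of its quantizations, when $G$ is simple, simply connected and of rank at least two. The quantum parameter $q$ turns out to be the only parameter. Consequently the genus two spherical DAHA of Arthamonov and Shakirov, a flat $(q,t)$-deformation of the $SL_2$ skein algebra, has no flat analogue for any of these groups, in genus two or higher. For $GL_N$ with $N\geq 3$, the only additional parameters are twists by a bicharacter of the first homology of the surface.
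\end{abstract}

\maketitle

\section{Introduction}

We consider the algebra $R$ of regular functions on the character variety
$$X=\Hom(\pi,G)/\!/G,$$
where $\pi$ is the fundamental group of a closed oriented surface $\Sigma$ of genus $g$ and $G$ is a complex reductive group. It carries the Poisson bracket of Atiyah, Bott and Goldman \cite{AB,Go}. Its quantization, with parameter $q$, is the algebra of Wilson loops in Chern--Simons theory.

In genus one there is a second parameter $t$, for every root system. The deformed algebra is the spherical double affine Hecke algebra (DAHA) \cite{Ch}. It contains the Macdonald difference operators and underlies refined Chern--Simons theory \cite{AgS}.

Arthamonov and Shakirov \cite{AS1,AS2} found that the parameter $t$ survives in genus two when $G=SL_2$. Their algebra is generated by three $q$-difference operators and three multiplication operators. At $t=q$ it is the skein algebra \cite{CS}. Arthamonov \cite{Ar} proved that it is flat, and that at $q=1$ it is a flat Poisson deformation of $R$. A cluster realization is given in \cite{Flower}. All of these results concern $SL_2$, and they raise the question of whether such an algebra exists in higher rank, as it does in genus one.

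In this paper we show that it does not. We use Namikawa's theory of Poisson deformations of symplectic singularities \cite{Na1,Na2}, whose quantum counterparts are found in \cite{BK,Lo}. The singularities of $X$ were studied by Bellamy and Schedler \cite{BS} in type $A$, and by Herbig, Schwarz and Seaton \cite{HSS} in general. Our contribution is to combine these ideas with a computation of the second cohomology of an open part of $X$, and so to list all deformations explicitly.

Here are the results. Let $G$ be simple, simply connected and of rank at least two, and let $g\geq2$. Put $S=\C[[\hbar,s_1,\dots,s_r]]$, with maximal ideal $\m$. Given a quantization $A$ of $R$ over $\C[[\hbar]]$ and $u\in1+\m$, let $A^u$ be the $S$-algebra obtained by the substitution $\hbar\mapsto u\hbar$.

\vskip.1in
\noindent{\bf Theorem \ref{main}.} {\it Every quantization of $R$ over $S$ is isomorphic to $A^u$ for a unique $u\in 1+\m$.}
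\vskip.1in

The classical version says that the variety itself cannot be deformed compatibly with its bracket.

\vskip.1in
\noindent{\bf Theorem \ref{classical}.} {\it Every Poisson deformation of $R$ over $\C[[s_1,\dots,s_r]]$ is isomorphic to $R[[s_1,\dots,s_r]]$ with the undeformed product and the bracket $u\{\,,\}$, for a unique series $u$ with constant term $1$.}
\vskip.1in

Thus, in a flat $(q,t)$-family of the Arthamonov--Shakirov type, $t$ can be absorbed into $q$ (Corollary \ref{nodaha}). These statements concern the algebra, formally near $q=t=1$. They say nothing about families that are not flat, or about deforming the mapping class group action on a fixed algebra.

\medskip

The plan is as follows. Section \ref{notations} fixes notation and states the results we quote. Section \ref{good} computes the cohomology of the locus of good representations, and Section \ref{first} converts this into a description of the first order Poisson deformations. The two theorems are proved in Section \ref{simple}, and $GL_N$ is treated in Section \ref{gl}. A dimension estimate is deferred to Appendix \ref{app}.

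\section{Notations and definitions}\label{notations}

Except in Section \ref{gl}, $G$ is simple, simply connected and of rank at least two, with center $Z(G)$, and $g\geq 2$. We fix a nonzero invariant symmetric form on its Lie algebra $\mathfrak g$. Singular cohomology has complex coefficients.

\subsection{The character variety}

The points of $X$ are the closed conjugation orbits in $\Hom(\pi,G)$.

\begin{defn}
A representation $\rho$ is \emph{good} if its orbit is closed and its centralizer is $Z(G)$. We denote by $U\subset X$ the open set of good representations.
\end{defn}

The variety $U$ is smooth of dimension $(2g-2)\dim G$, with tangent space $H^1(\pi,\mathfrak g)$ at $\rho$. The cup product defines an algebraic symplectic form $\omega$ on $U$, which induces the bracket $\{\,,\}$ of $R$ \cite{Go}.

\begin{thm}[\cite{HSS,Li}]\label{CM}
The variety $X$ is irreducible and has rational singularities. In particular it is normal and Cohen--Macaulay.
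\end{thm}

\subsection{Bundles and Higgs bundles}

Choose a complex structure on $\Sigma$, and let $\Bun_G$ be the smooth stack of principal $G$-bundles. A bundle or a Higgs bundle is \emph{regularly stable} if it is stable and its automorphism group is $Z(G)$. Let $\mathcal N$ and $\mathcal M$ be the moduli spaces of regularly stable bundles and regularly stable Higgs bundles. Both are smooth, and $T^*\mathcal N$ is an open subset of $\mathcal M$. We need four standard facts.

\begin{thm}\label{quoted}
Under our assumptions on $G$ and $g$:
\begin{enumerate}
\item {\rm \cite{Si}} The spaces $U$ and $\mathcal M$ are homeomorphic.
\item {\rm \cite[Theorem II.6]{Fa}} The complement of the regularly stable locus in $\Bun_G$, and the complement of $T^*\mathcal N$ in $\mathcal M$, have codimension at least $2$.
\item {\rm \cite{AB}} We have $H^1(\Bun_G)=0$ and $\dim H^2(\Bun_G)=1$.
\item {\rm \cite{Ra,AB,Go}} Let $K\subset G$ be a maximal compact subgroup. The projective moduli space $\overline{\mathcal N}$ of semistable bundles is homeomorphic to $\Hom(\pi,K)/K$. This identifies $\mathcal N$ smoothly with the set of good representations with values in $K$, and $\omega$ restricts on it to a nonzero constant multiple of a K\"ahler form.
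\end{enumerate}
\end{thm}

\subsection{Deformations and quantizations}

Write $s=(s_1,\dots,s_r)$, $r\geq 0$.

\begin{defn}
A \emph{flat deformation} of $R$ over $S$ is a continuous, associative, $S$-bilinear product on $R[[\hbar,s]]$ which reduces modulo $\m$ to the product of $R$. It is a \emph{quantization} if it is commutative modulo $\hbar$ and the operation
$$\{a,b\}=\hbar^{-1}(ab-ba)$$
reduces modulo $\m$ to the bracket of $R$. A \emph{Poisson deformation} is a continuous $\C[[s]]$-linear Poisson algebra structure on $R[[s]]$ which reduces to that of $R$ at $s=0$.
\end{defn}

Isomorphisms are linear over the base ring and equal to the identity modulo its maximal ideal.

A quantization $A$ over $\C[[\hbar]]$ has product $\sum_{j\geq0}\hbar^jm_j$ and bracket $\sum_{j\geq0}\hbar^jb_j$, for bilinear maps $m_j,b_j:R\times R\to R$. For $u\in1+\m$, the quantization $A^u$ over $S$ then has
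\begin{equation}\label{Au}
\text{product}\quad \sum_{j\geq0}(u\hbar)^jm_j,\qquad\qquad \text{bracket}\quad u\sum_{j\geq0}(u\hbar)^jb_j .
\end{equation}

\section{The cohomology of the good locus}\label{good}

We compute both the coherent and the singular cohomology of $U$ in low degree. The starting point is the following estimate, proved in Appendix \ref{app}.

\begin{lemma}\label{codim}
The complement of $U$ in $X$ has codimension at least $4$. The complement of $\mathcal N$ in $\overline{\mathcal N}$ has complex codimension at least $2$.
\end{lemma}

\begin{cor}\label{coherent}
We have $H^0(U,\cO)=R$ and $H^1(U,\cO)=0$.
\end{cor}
\begin{proof}
By Theorem \ref{CM} and Lemma \ref{codim}, the local cohomology of $\cO_X$ along $X\setminus U$ vanishes in degrees less than $4$. Since $X$ is affine, both claims follow from the long exact sequence of local cohomology.
\end{proof}

\begin{thm}\label{htwo}
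We have $H^1(U)=0$, and $H^2(U)$ is one-dimensional, spanned by $[\omega]$.
\end{thm}
\begin{proof}
Removing a closed subset of complex codimension at least $2$ from a smooth variety or stack does not change $H^i$ for $i\leq2$. The regularly stable locus of $\Bun_G$ is a gerbe over $\mathcal N$ for the finite group $Z(G)$, so it has the same complex cohomology as $\mathcal N$. Parts (1) and (2) of Theorem \ref{quoted} therefore give, for $i\leq2$,
$$H^i(U)\cong H^i(\mathcal M)\cong H^i(T^*\mathcal N)\cong H^i(\mathcal N)\cong H^i(\Bun_G).$$
Part (3) gives the dimensions.

It remains to see that $[\omega]\neq0$. By Lemma \ref{codim}, a general complete intersection curve $C$ in the projective variety $\overline{\mathcal N}$ lies in $\mathcal N$. Part (4) turns $C$ into a compact $2$-cycle in $U$. A K\"ahler form has positive integral over $C$, so $\int_C\omega\neq0$.
\end{proof}

\begin{example}
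For $G=SL_3$ and $g=2$, the variety $X$ has dimension $16$. The representations with values in $GL_2$ and in the maximal torus form loci of codimension $6$ and $8$. For $G=SL_2$ and $g=2$, the diagonal representations form a locus of dimension $4$ in a variety of dimension $6$. Lemma \ref{codim} fails there, as it does in genus one.
\end{example}

\section{From cohomology classes to Poisson deformations}\label{first}

We now describe the deformations of $R$ over $\C[\eps]$, where $\eps^2=0$. The argument is the one used in \cite{Na1} for terminal symplectic singularities. We write it out because we need explicit representatives.

Let $\mathcal Z$ be the set of pairs $(\phi,\psi)$ of bilinear maps $R\times R\to R$ such that
$$ab+\eps\,\phi(a,b),\qquad \{a,b\}+\eps\,\psi(a,b)$$
make $R[\eps]$ a Poisson algebra. The conditions on $(\phi,\psi)$ are linear, so $\mathcal Z$ is a vector space. For a linear map $D:R\to R$, transporting the undeformed structure by $1+\eps D$ gives an element $\delta D\in\mathcal Z$. Rescaling the bracket gives the element $\kappa=(0,\{\,,\})$.

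\begin{thm}\label{firstorder}
We have $\mathcal Z=\C\kappa\oplus\delta({\rm End}_\C R)$, and $\kappa\neq0$.
\end{thm}
\begin{proof}
Let $R_\eps$ be the Poisson algebra given by $z\in\mathcal Z$, and let $U_\eps\subset{\rm Spec}\,R_\eps$ be the open subscheme with underlying space $U$. It is flat over $\C[\eps]$ with smooth special fiber, hence smooth. The bracket extends to localizations and is nondegenerate on $U_\eps$, so it defines a relative symplectic form $\omega_\eps$.

\emph{The class of $z$.} Choose an affine open cover $\{U_i\}$ of $U$, and trivializations $\theta_i:\cO(U_i)[\eps]\to\cO_{U_\eps}(U_i)$. Then
$$\theta_i^{-1}\theta_j=1+\eps\,\xi_{ij},\qquad \omega_\eps=\theta_i(\omega+\eps\beta_i),$$
where $(\xi_{ij})$ is a \v Cech cocycle of vector fields and the $\beta_i$ are closed $2$-forms. Put $\alpha_{ij}=\iota_{\xi_{ij}}\omega$. Comparing the two expressions for $\omega_\eps$ on $U_i\cap U_j$ gives
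$$\beta_i-\beta_j=L_{\xi_{ij}}\omega=d\alpha_{ij}.$$
Thus $(\beta_i,\alpha_{ij},0)$ is a $2$-cocycle of the algebraic \v Cech--de Rham complex of $U$. By Grothendieck's comparison theorem it defines a class ${\rm cl}(z)\in H^2(U)$. Other choices of the $\theta_i$ change the cocycle by a coboundary, so ${\rm cl}(z)$ depends only on the isomorphism class of $R_\eps$.

Adding $c\kappa$ to $z$ multiplies the bracket by $1+c\eps$, and hence multiplies $\omega_\eps$ by $1-c\eps$. Therefore
\begin{equation}\label{shift}
{\rm cl}(z+c\kappa)={\rm cl}(z)-c[\omega].
\end{equation}
Since ${\rm cl}(\delta D)=0$ and $[\omega]\neq0$, the element $\kappa$ is not of the form $\delta D$. By Theorem \ref{htwo} and \eqref{shift}, it is now enough to show that ${\rm cl}(z)=0$ implies $z=\delta D$ for some $D$.

\emph{Triviality on $U$.} Suppose that ${\rm cl}(z)=0$. There are $1$-forms $\gamma_i$ and a \v Cech cocycle of functions $(f_{ij})$ such that
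$$\beta_i=d\gamma_i,\qquad \alpha_{ij}=\gamma_i-\gamma_j+df_{ij}.$$
By Corollary \ref{coherent}, $f_{ij}=h_i-h_j$ for some functions $h_i$. Replacing $\gamma_i$ by $\gamma_i+dh_i$, we may assume that $f_{ij}=0$.

Define vector fields $\eta_i$ by $\iota_{\eta_i}\omega=\gamma_i$, and set $\theta_i'=\theta_i\circ(1+\eps\eta_i)$. Since $\xi_{ij}=\eta_i-\eta_j$, the $\theta_i'$ agree on overlaps. Moreover
$$\theta_i'(\omega)=\theta_i(\omega+\eps\,d\gamma_i)=\omega_\eps .$$
So the $\theta_i'$ glue to an isomorphism of sheaves of Poisson algebras $\cO_U[\eps]\to\cO_{U_\eps}$.

\emph{Triviality on $X$.} Restriction maps the exact sequence $0\to R\to R_\eps\to R\to0$ to the exact sequence
$$0\to H^0(U,\cO)\to H^0(U_\eps,\cO)\to H^0(U,\cO).$$
The two outer maps are isomorphisms by Corollary \ref{coherent}, hence so is the middle one. Taking global sections in the previous step gives a Poisson isomorphism $R[\eps]\to R_\eps$ which is the identity modulo $\eps$. This says that $z=\delta D$ for some $D$.
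\end{proof}

The companion statement for automorphisms will give uniqueness.

\begin{lemma}\label{hamiltonian}
Every derivation of both the product and the bracket of $R$ has the form $\{f,\cdot\}$ with $f\in R$.
\end{lemma}
\begin{proof}
Such a derivation restricts to a vector field $\xi$ on $U$ for which $\iota_\xi\omega$ is closed. As $H^1(U)=0$, this form is a coboundary in the \v Cech--de Rham complex. That is, it equals $df_i$ on $U_i$, for functions $f_i$ which agree on overlaps. They glue to an element of $H^0(U,\cO)=R$.
\end{proof}

\section{The classification for simple groups}\label{simple}

\subsection{The main results}

\begin{thm}\label{main}
Let $A$ be a quantization of $R$ over $\C[[\hbar]]$. Every quantization $\cA$ of $R$ over $S$ is isomorphic to $A^u$ for a unique $u\in1+\m$.
\end{thm}

\begin{thm}\label{classical}
Every Poisson deformation of $R$ over $\C[[s]]$ is isomorphic to $R[[s]]$ with the undeformed product and the bracket $u\{\,,\}$, for a unique $u\in\C[[s]]$ with constant term $1$.
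\end{thm}

We prove Theorem \ref{main}. Setting $\hbar=0$ throughout the proof, and using $(R[[s]],u\{\,,\})$ in place of $A^u$, gives a proof of Theorem \ref{classical}.

We regard a quantization as the module $R[[\hbar,s]]$ with two operations, its product and its bracket. The product is associative, the bracket is a Lie bracket, and
\begin{equation}\label{BD}
\{a,bc\}=\{a,b\}c+b\{a,c\},\qquad ab-ba=\hbar\{a,b\}.
\end{equation}

\begin{lemma}\label{difference}
Suppose that the products and the brackets of two quantizations agree modulo $\m^n$, where $n\geq1$. Then their differences modulo $\m^{n+1}$ form an element of $\mathcal Z\otimes\m^n/\m^{n+1}$.
\end{lemma}
\begin{proof}
Call the differences $\phi$ and $\psi$. They are bilinear maps $R\times R\to R\otimes\m^n/\m^{n+1}$. Write each axiom for both structures and subtract. Modulo $\m^{n+1}$, whatever multiplies $\phi$ or $\psi$ may be reduced modulo $\m$. Associativity, skew-symmetry, the Jacobi identity and the first identity in \eqref{BD} therefore give their linearizations at the Poisson algebra $R$. The second identity in \eqref{BD} shows that $\phi$ is symmetric, because $\hbar\m^n\subset\m^{n+1}$. These are the equations which define $\mathcal Z$.
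\end{proof}

\subsection{Proof of existence}\label{existence}

The operations of $\cA$ and $A^1$ agree modulo $\m$. Suppose that, after a change of basis, those of $\cA$ and $A^u$ agree modulo $\m^n$. By Lemma \ref{difference} and Theorem \ref{firstorder}, their difference modulo $\m^{n+1}$ is $c\kappa+\delta D$, for some $c\in\m^n$ and some linear map $D:R\to R\otimes\m^n$.

By \eqref{Au}, replacing $u$ by $u+c$ changes the product by a multiple of $\hbar c\in\m^{n+1}$. It changes the bracket by $c\,b_0=c\{\,,\}$ modulo $\m^{n+1}$. So this replacement removes the term $c\kappa$. Transporting $\cA$ by $1-D$ removes the term $\delta D$. The two structures now agree modulo $\m^{n+1}$.

The corrections made at step $n$ are trivial modulo $\m^n$. They therefore converge, and their limit is an isomorphism $\cA\cong A^u$.

\subsection{Proof of uniqueness}

Let $F:A^u\to A^{u'}$ be an isomorphism, and suppose that $u\equiv u'$ modulo $\m^n$, with $n\geq1$. We show that $u\equiv u'$ modulo $\m^{n+1}$.

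Suppose that $F\equiv1$ modulo $\m^j$ for some $j$ with $1\leq j<n$. The operations of $A^u$ and $A^{u'}$ agree modulo $\m^{j+1}$. Hence $F-1$ induces a derivation of both operations of $R$, with values in $R\otimes\m^j/\m^{j+1}$. By Lemma \ref{hamiltonian} it is induced by $\{f,\cdot\}$, for some $f\in R\otimes\m^j$. The map $\exp(-\{f,\cdot\})$ is an automorphism of $A^u$, and composing $F$ with it makes $F\equiv1$ modulo $\m^{j+1}$.

We may thus assume that $F\equiv1$ modulo $\m^n$. The difference between $A^{u'}$ and $A^u$ modulo $\m^{n+1}$ is $(u'-u)\kappa$, and $F$ exhibits it as an element of the image of $\delta$. By Theorem \ref{firstorder}, $u'-u\in\m^{n+1}$. Induction on $n$ gives $u=u'$, and Theorem \ref{main} follows.

\subsection{Application to the genus two DAHA}

For $G=SL_2$ and $g=2$, the algebra of \cite{AS2} is flat, is commutative at $q=1$, and reduces to $R$ at $q=t=1$ \cite{Ar}. In higher rank, a family with these properties has no true second parameter.

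\begin{cor}\label{nodaha}
Let $\mathcal D$ be an associative algebra, flat over the local ring of the point $(1,1)$ of the $(q,t)$-plane, with fiber $R$ at this point. Suppose that $\mathcal D$ is commutative at $q=1$, and that $(q-1)^{-1}[\,,]$ induces on $R$ a nonzero multiple of the Goldman bracket. Then the completion of $\mathcal D$ at $(1,1)$ is isomorphic to the algebra obtained from its completed specialization $t=q$ by a substitution $q\mapsto q^{u}$. Here $u$ is a power series in $q-1$ and $t-1$ with constant term $1$.
\end{cor}
\begin{proof}
Put $q=e^\hbar$ and $t=e^{\hbar+s}$. By flatness, $\mathcal D/\m^n\mathcal D$ is free over $S/\m^n$ for every $n$, so the completion is $R[[\hbar,s]]$ as a module. After rescaling the invariant form on $\mathfrak g$, it is a quantization. Apply Theorem \ref{main}, taking for $A$ its specialization at $s=0$.
\end{proof}

Dropping commutativity at $q=1$ does not help.

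\begin{cor}
Let $\cA$ be any flat deformation of $R$ over $S$ whose specialization $A$ at $s=0$ is a quantization. After the substitution $s_i\mapsto\hbar s_i$, it is isomorphic to $A^u$ for some $u\in 1+\m$.
\end{cor}
\begin{proof}
After the substitution, the reduction modulo $\hbar$ is the commutative algebra $R[[s]]$, and $\hbar^{-1}[\,,]$ reduces modulo $\m$ to the bracket of $R$. So Theorem \ref{main} applies.
\end{proof}

\section{The case of $GL_N$}\label{gl}

Let $N\geq3$. We keep the notation $X,U,\omega$ for $SL_N$, and write $X',R'$ for $GL_N$, using the trace form in both cases.

The torus $T=\Hom(\pi,\C^*)$ acts on $X'$ by Poisson automorphisms. This grades $R'$ by $\Lambda=H_1(\Sigma,\Z)$. Let $A$ be a quantization of $R'$ over $\C[[\hbar]]$ whose product respects the grading. For $u\in1+\m$ and an alternating form $B:\Lambda\times\Lambda\to\m$, define $A^{u,B}$ by twisting the product of $A^u$:
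$$a*b=e^{\hbar B(\gamma,\gamma')/2}\,ab\qquad(a\in R'_\gamma,\ b\in R'_{\gamma'}).$$
This is again a quantization.

\begin{thm}
Every quantization of $R'$ over $S$ is isomorphic to some $A^{u,B}$. In particular, its reduction modulo $\hbar$ is the undeformed commutative algebra $R'[[s]]$.
\end{thm}
\begin{proof}
The map $(\rho,\chi)\mapsto\rho\otimes\chi$ presents $X'$ as the quotient of $X\times T$ by a free action of the finite group $\Hom(\pi,\mu_N)$. Let $U'$ be the image of $U\times T$. Then $X'$ is Cohen--Macaulay and $X'\setminus U'$ has codimension at least $4$, so Corollary \ref{coherent} holds for $U'$.

The symplectic form of $U'$ pulls back to $\omega+\omega_T$, where $\omega_T$ is an invariant symplectic form on $T$. By Theorem \ref{htwo} and the K\"unneth formula, pullback embeds $H^2(U')$ into
\begin{equation}\label{kunneth}
H^2(U\times T)=\C[\omega]\oplus H^2(T).
\end{equation}

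For a complex alternating form $b$ on $\Lambda$, put
$$\kappa_b=(0,\psi_b),\qquad \psi_b(x,y)=b(\gamma,\gamma')\,xy\qquad (x\in R'_\gamma,\ y\in R'_{\gamma'}).$$
This is a first order Poisson deformation. It adds to the Poisson bivector $\eps$ times the invariant bivector $b$ on $T$. Adding $\kappa_b$ to a deformation therefore changes its class by that of the invariant $2$-form $-\omega_T\,b\,\omega_T$. As $b$ varies, these classes fill $H^2(T)$. Adding $\kappa$ changes the class by $-[\omega+\omega_T]$.

By \eqref{kunneth}, any class can be brought to zero by adding some $c\kappa+\kappa_b$. The proof of Theorem \ref{firstorder} then shows that every first order deformation has the form $c\kappa+\kappa_b+\delta D$.

Finally, suppose that $b$ has values in $\m^n$. Modulo $\m^{n+1}$, replacing $B$ by $B+b$ leaves the product of $A^{u,B}$ unchanged and adds $\psi_b$ to its bracket. The induction of Section \ref{existence} now applies to the pair $(u,B)$.
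\end{proof}

\section{Conclusion}

We have shown that, for a closed surface of genus at least two and a simple, simply connected group of rank at least two, the quantized character variety has no formal deformation other than a change of $q$. For $GL_N$ with $N\geq 3$, the remaining parameters come from the center of the group and leave the underlying variety unchanged.

The parameter $t$ is known to exist in genus one, and for $SL_2$ in genus two. In both situations the reducible locus contributes singularities in codimension two. By Lemma \ref{codim} this never happens in higher rank when $g\geq 2$. A higher rank refinement of Chern--Simons theory in genus two, if there is one, must therefore either give up flatness over the algebra of Wilson loops, or deform only the action of the mapping class group. We have not addressed these two possibilities.

\appendix
\section{Proof of Lemma \ref{codim}}\label{app}

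We first place each representation which is not good in one of finitely many subgroups. We then count parameters.

\subsection{Reduction to a subgroup}

Let $\rho$ have a closed orbit and not be good. Its centralizer $H$ is reductive and strictly contains $Z(G)$. We claim that $\rho$ has values in a proper connected reductive subgroup $L$, containing a maximal torus of $G$, such that
\begin{equation}\label{inv}
H^0(\pi,\mathfrak l)=\mathfrak z(\mathfrak l).
\end{equation}
Here $\mathfrak l$ is the Lie algebra of $L$ and $\mathfrak z(\mathfrak l)$ is its center. The inclusion $\supset$ holds for every representation with values in $L$.

If $\dim H>0$, let $C$ be a maximal torus of $H$, and let $L$ be the centralizer of $C$ in $G$. This is a proper Levi subgroup. The space $H^0(\pi,\mathfrak l)$ is the Lie algebra of the centralizer of $C$ in $H$. It therefore equals ${\rm Lie}\,C$, which lies in $\mathfrak z(\mathfrak l)$.

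If $H$ is finite, choose $h\in H\setminus Z(G)$ and let $L$ be its centralizer in $G$. The element $h$ is semisimple and $G$ is simply connected, so $L$ is connected by Steinberg's theorem. It is reductive, proper and contains a maximal torus. Here $H^0(\pi,\mathfrak l)\subset{\rm Lie}\,H=0$. This proves the claim.

Such a subgroup $L$ is determined up to conjugacy by a subset of the roots of $G$. So finitely many of them suffice.

\subsection{The dimension count}

Fix $L$, and put $c=\dim\mathfrak z(\mathfrak l)$ and $d=\dim G-\dim L$. Let $Y_L\subset\Hom(\pi,L)$ be the open set where \eqref{inv} holds. At a point of $Y_L$, Poincar\'e duality gives $\dim H^2(\pi,\mathfrak l)=c$. The Euler characteristic then gives
$$\dim H^1(\pi,\mathfrak l)=(2g-2)\dim L+2c.$$
The Zariski tangent space of $Y_L$ is the space of $1$-cocycles, of dimension $\dim H^1(\pi,\mathfrak l)+\dim L-c$. All $L$-orbits in $Y_L$ have dimension $\dim L-c$, and the map $Y_L\to X$ is constant on them. Its image therefore has dimension at most $(2g-2)\dim L+2c$. Since $X$ is irreducible of dimension $(2g-2)\dim G$, this image has codimension at least
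\begin{equation}\label{bound}
(2g-2)d-2c\ \geq\ 2d-2c .
\end{equation}

The integer $d$ is the number of roots of $G$ which are not roots of $L$. These come in opposite pairs. Their restrictions span $\mathfrak z(\mathfrak l)^*$, because $G$ is semisimple. Hence $d\geq2c$, and \eqref{bound} is at least $d$.

It remains to exclude $d=2$. Suppose that $\pm\alpha$ are the only roots outside $L$. The root system is irreducible of rank at least two, so some root $\beta\neq\pm\alpha$ is not orthogonal to $\alpha$. As $\beta$ is a root of $L$, the reflection $s_\beta$ preserves the roots of $L$, and hence preserves $\{\pm\alpha\}$. But $s_\beta\alpha=\alpha-\langle\alpha,\beta^\vee\rangle\beta$ is not proportional to $\alpha$, a contradiction. Thus $d\geq4$, which proves the first assertion.

A representation with values in $K$ has a closed orbit, and its centralizer in $G$ is the complexification of its centralizer in $K$. The same argument therefore applies to $\Hom(\pi,K)/K$, with compact subgroups and real dimensions. It shows that the representations which are not good have real codimension at least $4$. By Theorem \ref{quoted}(4), this is the second assertion.

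\begin{thebibliography}{HSS24}

\bibitem[AgS15]{AgS} M. Aganagic and Sh. Shakirov, Knot homology and refined Chern--Simons index, \emph{Comm. Math. Phys.} 333 (2015).

\bibitem[Ar23]{Ar} S. Arthamonov, Classical limit of genus two DAHA, preprint (2023).

\bibitem[A+24]{Flower} S. Arthamonov, L. Chekhov, P. Di Francesco, R. Kedem, G. Schrader, A. Shapiro and M. Shapiro, Cluster structure on genus 2 spherical DAHA: seven-colored flower, preprint (2024).

\bibitem[AS19]{AS2} S. Arthamonov and Sh. Shakirov, Genus two generalization of $A_1$ spherical DAHA, \emph{Selecta Math.} 25 (2019).

\bibitem[AS20]{AS1} S. Arthamonov and Sh. Shakirov, Refined Chern--Simons theory in genus two, \emph{J. Knot Theory Ramifications} 29 (2020).

\bibitem[AB83]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London A} 308 (1983).

\bibitem[BS23]{BS} G. Bellamy and T. Schedler, Symplectic resolutions of character varieties, \emph{Geom. Topol.} 27 (2023).

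\bibitem[BK04]{BK} R. Bezrukavnikov and D. Kaledin, Fedosov quantization in algebraic context, \emph{Mosc. Math. J.} 4 (2004).

\bibitem[Ch05]{Ch} I. Cherednik, \emph{Double affine Hecke algebras}, Cambridge University Press, 2005.

\bibitem[CS21]{CS} J. Cooke and P. Samuelson, On the genus two skein algebra, \emph{J. London Math. Soc.} 104 (2021).

\bibitem[Fa93]{Fa} G. Faltings, Stable $G$-bundles and projective connections, \emph{J. Algebraic Geom.} 2 (1993).

\bibitem[Go84]{Go} W. Goldman, The symplectic nature of fundamental groups of surfaces, \emph{Adv. Math.} 54 (1984).

\bibitem[HSS24]{HSS} H.-C. Herbig, G. W. Schwarz and C. Seaton, When does the zero fiber of the moment map have rational singularities?, \emph{Geom. Topol.} 28 (2024).

\bibitem[Li93]{Li} J. Li, The space of surface group representations, \emph{Manuscripta Math.} 78 (1993).

\bibitem[Lo22]{Lo} I. Losev, Deformations of symplectic singularities and orbit method for semisimple Lie algebras, \emph{Selecta Math.} 28 (2022).

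\bibitem[Na08]{Na1} Y. Namikawa, Flops and Poisson deformations of symplectic varieties, \emph{Publ. Res. Inst. Math. Sci.} 44 (2008).

\bibitem[Na11]{Na2} Y. Namikawa, Poisson deformations of affine symplectic varieties, \emph{Duke Math. J.} 156 (2011).

\bibitem[Ra75]{Ra} A. Ramanathan, Stable principal bundles on a compact Riemann surface, \emph{Math. Ann.} 213 (1975); Moduli for principal bundles over algebraic curves I, II, \emph{Proc. Indian Acad. Sci. Math. Sci.} 106 (1996).

\bibitem[Si94]{Si} C. Simpson, Moduli of representations of the fundamental group of a smooth projective variety II, \emph{Publ. Math. IH\'ES} 80 (1994).

\end{thebibliography}

\end{document}
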